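\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\CH}{{\mathcal{CH}}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title{A Short Proof of Goncharov's Relations\\ in the Higher Chow Group $CH^3(F,5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give a short elementary proof, over any field, of
Zhao's theorem that the cycles of Bloch--Kriz--Totaro satisfy Goncharov's
22-term relation in $\CH^3(F,5)$. One dimension count settles all questions of
admissibility, and the computation reduces to one polarization identity, used
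twice. We also deduce the three-term relation with its constant term, which
Zhao's paper leaves open.

\section{Introduction}

Goncharov's polylogarithmic complexes \cite{Gon} are expected to compute the
higher Chow groups of a field $F$ up to torsion. In weight three the candidate
for a comparison map uses the cycles
$$\{a\}=\Bigl[x,y,1-x,1-\frac yx,1-\frac ay\Bigr],\qquad a\in F^\times,$$
of Totaro \cite{T} and Bloch and Kriz \cite{BK}. For this map to exist, the
cycles must satisfy the functional equations of the trilogarithm:

\smallskip
(1) $\{a\}=\{a^{-1}\}$;

(2) $\{a\}+\{1-a\}+\{1-a^{-1}\}=\{1\}$;

(3) Goncharov's 22-term relation, whose constant term is $3\{1\}$.
\smallskip

Gangl and M\"uller-Stach \cite{GM} studied these equations in a quotient of the
cycle complex, recalled in \S\ref{setup}. They proved (1) and showed that the
left side of (2) has a value $\eta$ independent of $a$. Zhao \cite{Z} then
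proved (3) for non-degenerate arguments, with $\eta$ in place of $\{1\}$. His
proof is a computation in ten steps, and a separate supplement \cite{ZS} checks
the admissibility of its cycles one at a time.

Later work treats such relations in other settings. Bolbachan \cite{Bol} proves
them in all weights, in characteristic zero, in a complex where
multiplicativity in the coordinates is imposed by definition. The comparison
with higher Chow groups quoted there does not reach the degree of $CH^3(F,5)$.
Kupers, Rudenko and Sierra \cite{KRS} prove (3) in the Goncharov Lie coalgebra,
and Kimura \cite{K} has conditional results for the Bloch--Kriz co-Lie algebra.

The purpose of this paper is to reprove Zhao's theorem in full
(Theorem~\ref{main}) by a much shorter argument. As in \cite{Z}, we pull a cycle
back along a map $k$ of degree two and then factor its coordinates. Two things
shorten the proof. First, Lemma~\ref{adm} gives a condition for admissibility
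which passes from two cycles to their product and to the homotopy joining them.
It replaces the supplement. Second, we factor $k$ in two \emph{different} ways
in the two variables. Only pairs of fractional linear functions with a common
zero or a common pole then remain, and Lemma~\ref{tri} evaluates these. This
replaces Steps (3)--(9) of \cite{Z}. Corollary~\ref{eta} adds that
$\eta=\{1\}$, so that (2) holds as well.

Several ideas are borrowed. The homotopy in Lemma~\ref{hom} is the one used in
\cite{GM,Z}. Adding two cycles so that their diagonal faces cancel is the idea
of \cite[Lemma 3.2]{Z}. Our Lemma~\ref{sq} is a form of \cite[Lemma 3.4]{Z}, and
particular polarizations occur in Steps (5) and (7) there. The symmetric form of
(3) used below, and its link with Wojtkowiak's equations attached to rational
maps, are due to Gangl \cite{Ga}. All our lemmas are proved here. The only
identities quoted are the two relations \eqref{GM} of \cite{GM}, which are
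inputs to \cite{Z} too.

\section{The setup}\label{setup}

Let $F$ be any field. Cycles have rational coefficients. Put
$\square=\P^1\setminus\{1\}$. The faces of $\square^n$ are defined by setting
some of the coordinates $\xi_i$ equal to $0$ or $\infty$, and a cycle is
\emph{admissible} if it meets every face properly. Let $C^p(F,n)$ be the group
of alternating admissible cycles of codimension $p$ on $\square^n$, with
boundary $\pa=\sum(-1)^{i-1}(\pa_i^0-\pa_i^\infty)$. Its homology is
$CH^p(F,n)_{\mathbb Q}$ \cite{L}. Exchanging two coordinates or inverting one
changes the sign of a cycle. In particular \emph{degenerate} cycles, those with
a free coordinate, vanish.

Let $\phi_1,\dots,\phi_n$ be nonzero rational functions on an integral
projective variety $V$. We write $[\phi_1,\dots,\phi_n]_V$ for the alternating
cycle obtained by pushing the closure of their graph forward to $(\P^1)^n$ and
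restricting to $\square^n$. The support of $\dv\phi$ is denoted by $|\phi|$.

The group $\CH^3(F,5)$ is $H_5$ of the quotient of $C^3(F,\bullet)$ by the
subcomplex $S^3(F,\bullet)$ of \emph{negligible} cycles of \cite{GM}. We need
only that $S^3(F,5)$ contains the products
$$C^1(F,1)\wedge C^2(F,4)\quad\text{and}\quad C^1(F,2)\wedge C^2(F,3).$$
Note that the factors of a nonempty admissible product are admissible. Under the
Beilinson--Soul\'e conjecture in weight two, $\CH^3(F,5)$ is
$CH^3(F,5)_{\mathbb Q}$; our proofs do not use this conjecture.

Let $\equiv$ denote congruence modulo $S^3(F,5)+\pa C^3(F,6)$. Thus a relation
holds in $\CH^3(F,5)$ when it holds as a congruence. By \cite{GM} (see
Theorem~2.9(b) there for the second relation), there is a cycle $\eta$ such that
\begin{equation}\label{GM}
\{a\}\equiv\{a^{-1}\},\qquad \{a\}+\{1-a\}+\{1-a^{-1}\}\equiv\eta
\qquad(a\in F\setminus\{0,1\}).
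\end{equation}
We put $\{0\}=\{\infty\}=0$.

\section{Some lemmas}

\begin{lem}\label{adm}
Let $V$ be smooth of dimension $d$, and let $N\subsetneq V$ be closed. Assume:
\begin{itemize}
\item[\rm(A)] at each point of $N$ some $\phi_i$ is regular and equal to $1$;
\item[\rm(B)] outside $N$, any $r$ of the sets $|\phi_i|$ meet in codimension
at least $r$.
\end{itemize}
Then $[\phi_1,\dots,\phi_n]_V$ is admissible and, summing over prime divisors $D$,
$$\pa[\phi_1,\dots,\phi_n]_V=\sum_i(-1)^{i-1}\sum_{D\not\subset N}
\ord_D(\phi_i)\,[\phi_1,\dots,\widehat{\phi_i},\dots,\phi_n]_D .$$
\end{lem}

\begin{proof}
The closure $\Gamma$ of the graph in $V\times\square^n$ is proper over
$\square^n$, so we may compute faces on $\Gamma$ and push them forward. By (A),
$\Gamma$ has no point over $N$. Let $V_J$ be the set of points of $V\setminus N$
that lie on $|\phi_j|$ exactly for $j\in J$. Over a point of $V_J$ the
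coordinates $\xi_j$ with $j\notin J$ are determined and differ from $0,\infty$.
So a face fixing the $\xi_i$ with $i\in I$ meets $\Gamma$ over $V_J$ only if
$I\subset J$, and then in dimension at most
$$(d-\#J)+(\#J-\#I)=d-\#I.$$
This proves admissibility.

Now take $I=\{i\}$. A component of the face lying generically over
$V_{\{i\}}$ dominates a divisor $D$. All the $\phi_j$ are morphisms to $\P^1$
near the generic point of $D$, so these components give the stated terms. For
a component lying generically over $V_J$ with $J\ne\{i\}$, equality in the
count forces the $\xi_j$ with $j\in J\setminus\{i\}$ to be free. Such a component
is degenerate.
\end{proof}

From now on $X=\P^1\times\P^1$, with coordinates $x,y$.

\begin{lem}\label{hom}
Let $\psi=(\psi_1,\dots,\psi_4)$. Suppose that $(\phi',\psi)$ and
$(\phi'',\psi)$ satisfy {\rm(A)} and {\rm(B)} on $X$ for the same $N$. Let $w$
be the coordinate on a third $\P^1$ and put $\theta=(w-\phi'\phi'')/(w-\phi')$.
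Then
\begin{multline*}
[\phi'\phi'',\psi]-[\phi',\psi]-[\phi'',\psi]\\
\equiv\sum_j(-1)^{j-1}\sum_{D\not\subset N}\ord_D(\psi_j)\,
[w,\theta,\psi_1,\dots,\widehat{\psi_j},\dots,\psi_4]_{D\times\P^1}.
\end{multline*}
\end{lem}

\begin{proof}
We apply Lemma~\ref{adm} to $[w,\theta,\psi]$ and $N\times\P^1$. Over a point
of $N$, either some $\psi_j=1$ or $\phi'=\phi''=1$. In the second case $w=1$ or
$\theta=1$. This gives (A).

Let $Y$ be a component of an intersection of some of the $|\psi_j|$ in
$X\setminus N$, allowing $Y=X\setminus N$. By hypothesis $\phi'$ and $\phi''$ are
units at the generic point of $Y$. Hence $|\theta|$ contains neither
$Y\times\{0\}$ nor $Y\times\{\infty\}$, and so does not contain $Y\times\P^1$.
This gives (B).

In the boundary, $w$ contributes $[\phi'',\psi]$, and $\theta$ contributes
$[\phi',\psi]-[\phi'\phi'',\psi]$, since components $D\times\P^1$ of $|\theta|$
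give degenerate cycles. The $\psi_j$ contribute the right side.
\end{proof}

All functions of one variable below have $F$-rational zeros and poles. A
\emph{symbol} is an expression
$$[f,g,u,G,v]=[f(x),g(y),u(x),G(x,y),v(y)]_X .$$
Its \emph{grid lines} are the lines $x=s$ with $s\in|f|\cup|u|$ and the lines
$y=s$ with $s\in|g|\cup|v|$. Such a line is \emph{double} if $s\in|f|\cap|u|$,
respectively $s\in|g|\cap|v|$. A \emph{node} is a point where a vertical and a
horizontal grid line meet. We call the symbol \emph{good} on a dense open set
$U\subset X$ if
\begin{itemize}
\item[(G1)] at each point outside $U$ one of $f(x),g(y),u(x),v(y)$ equals $1$;
\item[(G2)] at each point of $U$ on a double line, $G$ is regular and equals $1$;
\item[(G3)] $|G|$ contains no node in $U$ and no grid line that meets $U$.
\end{itemize}
A good symbol is admissible, because (A) and (B) hold when $N$ is the union of
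$X\setminus U$ and the double lines.

For nonconstant $h$ and for $u,v\in F(h)^\times$ put
$$G_h(x,y)=1-\frac{h(y)}{h(x)},\qquad
\la f,g\ra_h=\la f,g\ra_h^{u,v}=[f,g,u,G_h,v].$$
With $\Delta$ the diagonal of $X$, we have
\begin{equation}\label{div}
\dv G_h=(h\times h)^*\Delta-\{h(x)=0\}-\{h(y)=\infty\}.
\end{equation}
For finite sets $Z,P$ put $U(Z,P)=(\P^1\setminus Z)\times(\P^1\setminus P)$.

\begin{lem}\label{crit}
Let $Z$ and $P$ be unions of fibres of $h$, with $u=1$ on $Z$ and $v=1$ on $P$.
Then $\la f,g\ra_h$ is good on $U(Z,P)$ provided that
\begin{gather*}
|u|\cap|v|=\emptyset,\qquad |f|\cup|g|\subset Z\cup P,\\
|f|\cap|u|\subset h^{-1}(\infty)\subset P,\qquad
|g|\cap|v|\subset h^{-1}(0)\subset Z.
\end{gather*}
\end{lem}

\begin{proof}
(G1) is clear. On $U(Z,P)$ the function $h(y)/h(x)$ is regular and vanishes on
the double lines, which gives (G2). There $|G_h|$ is the curve $h(x)=h(y)$,
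which contains no grid line. Let $(s,t)$ be a node with $h(s)=h(t)$. We cannot
have both $s\in|u|$ and $t\in|v|$, so $s\in|f|$ or $t\in|g|$. The common fibre of
$s$ and $t$ therefore lies in $Z$ or in $P$, and the node is outside $U(Z,P)$.
\end{proof}

We say that an expression is \emph{additive} in an entry if it turns products
in that entry into sums, modulo $\equiv$.

\begin{lem}\label{add}
The following hold whenever the symbols formed with the two factors are all good
on the same $U$. The symbols formed with the product are then good on $U$ too.

{\rm(i)} $[f,g,u,G,v]$ is additive in $G$.

{\rm(ii)} If $F(h)=F(h')$, then $\la f,g\ra_h^{u,v}+\la g,f\ra_{h'}^{u,v}$ is
additive in each of $f$, $g$, $u$, $v$. Here factors of $u$ and $v$ are taken
in $F(h)$.
\end{lem}

\begin{proof}
Goodness of the product is immediate from the definition. Let $N$ be the union
of $X\setminus U$ and the double lines of both factors. Then Lemma~\ref{hom}
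applies, and we examine the terms on its right side.

Suppose that $D$ is a line $x=s$; note that $s$ is $F$-rational. Two entries of
the symbol depend on $x$ alone, so one of them is not the omitted entry
$\psi_j$. If it is the entry being factored, then $\theta$ depends only on $w$
along $D$, and the term lies in $C^1(F,2)\wedge C^2(F,3)$. Otherwise the term has
a constant coordinate. In both cases it is negligible. The same holds for lines
$y=s$. In (i) no other $D$ occurs.

For (ii), exchange $x$ and $y$ in the second symbol to write the sum as
$$[f(x),g(y),u(x),G_h(x,y),v(y)]-[f(x),g(y),u(y),G_{h'}(y,x),v(x)].$$
By \eqref{div} both fourth entries have divisor $(h\times h)^*\Delta$, up to
vertical and horizontal lines. On each component of this divisor a function in
$F(h)$ takes the same value at $x$ and at $y$. So the remaining terms of the two
symbols coincide, and they cancel.
\end{proof}

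We shall use two consequences. A symbol with a constant entry is negligible, so
in (ii) we may rescale any of $f,g,u,v$ that is not needed for (G1). Also, the
functions $G$ satisfying (G2) and (G3) form a group, and a good symbol whose $G$
depends on one variable lies in $C^1(F,2)\wedge C^2(F,3)$. So (i) and
\eqref{div} give
\begin{equation}\label{change}
\la f,g\ra_h\equiv\la f,g\ra_{h'}
\end{equation}
if $h,h'$ have degree one and share a zero or a pole, and both symbols are good
on the same $U$.

For $h$ of degree one and $|u|\cap|v|=\emptyset$ define
$$L(h)=L^{u,v}(h)=\sum_{s\in|u|,\ t\in|v|}\ord_s(u)\ord_t(v)
\Bigl\{\frac{h(t)}{h(s)}\Bigr\}.$$
By \eqref{GM} we have $L(1/h)\equiv L(h)$.

\begin{lem}\label{sq}
Let $h$ have degree one, with zero $z$ and pole $p$. If $u(z)=v(p)=1$ and
$|u|\cap|v|=\emptyset$, then $\la h,h\ra_h\equiv L(h)$.
\end{lem}

\begin{proof}
Take $h$ as the coordinate. Then $u(x)=\prod_{s\ne\infty}(1-x/s)^{\ord_su}$ and
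$v(y)=\prod_{t\ne0}(1-t/y)^{\ord_tv}$. Lemmas \ref{crit} and \ref{add}(ii), on
$U(\{0\},\{\infty\})$, reduce the claim to
$$\Bigl[x,y,1-\frac xs,1-\frac yx,1-\frac ty\Bigr]\equiv
\Bigl[\frac xs,\frac ys,1-\frac xs,1-\frac yx,1-\frac ty\Bigr]
=\Bigl\{\frac ts\Bigr\},$$
which is a rescaling of the first two entries.
\end{proof}

\begin{lem}\label{tri}
Let $f,g$ have degree one, with a common zero $z$ and distinct poles $p,q$.
Suppose that $u(z)=v(p)=v(q)=1$, that $|u|\cap|v|=\emptyset$, and that
$|u|\not\subset\{p,q\}$. Then
$$\la f,g\ra_f+\la g,f\ra_g\equiv L(f)+L(g)-L(f/g).$$
\end{lem}

\begin{proof}
We first work on $U(\{z\},\{p,q\})$, where goodness comes from
Lemma~\ref{crit}. Since $|u|\not\subset\{p,q\}$, we can write $u$ as a product of
degree one functions supported in $|u|$, each equal to $1$ at $z$ and each a
unit at $p$ or at $q$. Both sides of the claim are additive in $u$ and symmetric
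in $f,g$. So we may assume that $q\notin|u|$.

Now $\la f',g'\ra_f$ is good for all $f',g'$ supported in $\{z,p,q\}$. Put
$e=f/g$, which has zero $q$ and pole $p$. By \eqref{change} and
Lemma~\ref{add}(ii),
$$\la f,g\ra_f+\la g,f\ra_g\equiv\la f,g\ra_f+\la g,f\ra_f
\equiv\la f,f\ra_f+\la g,g\ra_f-\la e,e\ra_f .$$
By \eqref{change} and Lemma~\ref{sq} the first two terms on the right are $L(f)$
and $L(g)$.

The symbol $\la e,e\ra_f$ is good even on $U(\emptyset,\{p,q\})$. Indeed, $v$
alone gives (G1). The only possible double line is $x=p$, where $G_f=1$. For
(G3), the line $x=z$ is not a grid line, and $\Delta$ carries no node of this open
set because $|v|$ is disjoint from $|e|\cup|u|$. We may therefore rescale $u$ so
that $u(q)=1$, which does not change $L(e)$. Then $\la e,e\ra_f$ and
$\la e,e\ra_e$ are both good on $U(\{q\},\{p,q\})$, the second by
Lemma~\ref{crit}. Hence $\la e,e\ra_f\equiv\la e,e\ra_e\equiv L(e)$.
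\end{proof}

\section{Goncharov's relations}

Put $\alpha=ca-a+1$, $\beta=ab-b+1$ and $\gamma=bc-c+1$. A cyclic permutation of
$a,b,c$ permutes $\alpha,\beta,\gamma$ in the same way.

\begin{thm}[Zhao]\label{main}
Let $F$ be any field and $a,b,c\in\P^1(F)$. If none of the 22 arguments in
\begin{multline*}
R(a,b,c)=\{-abc\}+\sum_{\cyc(a,b,c)}\Bigl(\{\alpha\}
+\Bigl\{\frac{\alpha}{ca}\Bigr\}-\Bigl\{\frac{\alpha}{c}\Bigr\}\\
+\Bigl\{\frac{-a\gamma}{\alpha}\Bigr\}+\Bigl\{\frac{\gamma}{b\alpha}\Bigr\}
+\{c\}-\Bigl\{\frac{\gamma}{bc\alpha}\Bigr\}-\eta\Bigr)
\end{multline*}
equals $0$ or $1$, then $R(a,b,c)=0$ in $\CH^3(F,5)$.
\end{thm}

\begin{proof}
The value $a=\infty$ would make $\gamma/(b\alpha)$ vanish, and similarly for $b$
and $c$. So all arguments lie in $F\setminus\{0,1\}$. We use the inversion
relation in \eqref{GM} freely.

\medskip\noindent
{\bf Step} (1). Symmetric parameters.

\medskip
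Put
$$(t_1,t_2,t_3,t_4)=\Bigl(\frac{-a\gamma}{\alpha},\frac{-b\alpha}{\beta},
\frac{-c\beta}{\gamma},\frac{-1}{abc}\Bigr),\qquad
r_{ij}=\frac{1-t_i}{1-t_j^{-1}}\quad(i\ne j).$$
Then $t_1t_2t_3t_4=1$. Since
$\alpha+a\gamma=\beta+b\alpha=\gamma+c\beta=1+abc$, we find
$$(r_{ij})=\begin{pmatrix}
\ast&b&c\beta/\alpha&1/\alpha\\
a\gamma/\beta&\ast&c&1/\beta\\
a&b\alpha/\gamma&\ast&1/\gamma\\
\gamma/(bc)&\alpha/(ca)&\beta/(ab)&\ast
\end{pmatrix}.$$
Also $t_1t_2=ab\gamma/\beta$ and $r_{13}r_{24}=c/\alpha$. Hence
\begin{equation}\label{sym}
R(a,b,c)\equiv\sum_i\{t_i\}+\sum_{i\ne j}\{r_{ij}\}
-\sum_{\cyc(1,2,3)}\bigl(\{t_1t_2\}+\{r_{13}r_{24}\}\bigr)-3\eta .
\end{equation}
The hypothesis gives $t_i\ne1$, and $t_it_j\ne1$ for $i\ne j$.

\medskip\noindent
{\bf Step} (2). Two factorizations of a quadratic map.

\medskip
Consider the involution $\bar x=t_1t_2/x$, and write $\bar f(x)=f(\bar x)$. Put
$$k(x)=\frac{(1-x)(1-\bar x)}{(1-t_3^{-1})(1-t_4^{-1})},\qquad
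\kappa=k(t_1)=r_{13}r_{24}.$$
The fibres of $k$ over $0,\infty,1,\kappa$ are, respectively,
\begin{gather*}
(z,\bar z)=(1,t_1t_2),\qquad (p,\bar p)=(\infty,0),\\
(s,\bar s)=(t_3^{-1},t_4^{-1}),\qquad (t,\bar t)=(t_1,t_2).
\end{gather*}
By Step (1) they are pairwise disjoint and $z\ne\bar z$. We allow $s=\bar s$ and
$t=\bar t$. Put
$$u=1-k,\qquad v=1-\kappa/k,\qquad f(x)=1-x,\qquad g(x)=1-1/x.$$
Then $f$ and $g$ share the zero $z$, while $f$ and $\bar g$ share the pole $p$.
Both $f\bar f$ and $g\bar g$ are constant multiples of $k$.

We work on $U(\{z,\bar z\},\{p,\bar p\})$. By Lemma~\ref{crit}, the symbols
$\la f,g\ra_f$ and $\la g,f\ra_g$ are good there, and so is $\la f',g'\ra_k$ for
all $f',g'$ supported in $|k|$. The substitutions $x\mapsto\bar x$ and
$y\mapsto\bar y$ show that $\la f',g'\ra_k$ is unchanged when a bar is put on
either entry. Moreover $\la k,k\ra_k=4\{\kappa\}$, as $k\times k$ has degree
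four. So Lemma~\ref{add}(ii) gives
$$8\{\kappa\}\equiv\la f\bar f,g\bar g\ra_k+\la g\bar g,f\bar f\ra_k
\equiv4\la f,g\ra_k+4\la g,f\ra_k .$$
Next,
$$G_k(x,y)=\frac{(x-y)(x-\bar y)}{(x-z)(x-\bar z)}
=G_f(x,y)\,G_{\bar g}(x,\bar y)=G_g(x,y)\,G_f(\bar x,y).$$
Split $\la f,g\ra_k$ by the first product and $\la g,f\ra_k$ by the second, using
Lemma~\ref{add}(i). In each case the second factor satisfies (G2) and (G3)
because the first factor and the product do. After substituting $y\mapsto\bar y$,
respectively $x\mapsto\bar x$, in the resulting second symbols, we get
$$2\{\kappa\}\equiv\bigl(\la f,g\ra_f+\la g,f\ra_g\bigr)
+\bigl(\la f,\bar g\ra_{\bar g}+\la\bar g,f\ra_f\bigr).$$
Lemma~\ref{tri} evaluates the first bracket. Exchanging $x$ and $y$ turns the
second into
$$\la1/\bar g,1/f\ra^{v,u}_{1/\bar g}+\la1/f,1/\bar g\ra^{v,u}_{1/f},$$
to which Lemma~\ref{tri} applies with common zero $p$ and poles $\bar z,z$.
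Finally $L^{v,u}(1/h)=L^{u,v}(h)$, and $L(\bar g)=L(g)$ since $\bar u=u$ and
$\bar v=v$. Therefore
\begin{equation}\label{key}
\{\kappa\}\equiv L(f)+L(g)-\tfrac12L(f/g)-\tfrac12L(f/\bar g).
\end{equation}

\medskip\noindent
{\bf Step} (3). Reading off the 22 terms.

\medskip
For four distinct points write $(w_1,w_2\,|\,w_3,w_4)=\{h(w_4)/h(w_3)\}$, where
$\dv h=(w_1)-(w_2)$. The argument is a cross-ratio, so it is unchanged when all
four points are barred. By \eqref{GM}, the class depends only on the partition
of the points into two pairs, and the three partitions add up to $\eta$. Extend
the notation linearly to divisors in the last two places, and put
$S=(s)+(\bar s)$ and $T=(t)+(\bar t)$. The definition of $L$, with some
quadruples barred, gives
\begin{align*}
L(f)&\equiv(z,p\,|\,S,T)-(z,p\,|\,\bar p,T)-(z,p\,|\,\bar z,S)
 +(z,p\,|\,\bar p,\bar z),\\
L(g)&\equiv(z,\bar p\,|\,S,T)-(z,\bar p\,|\,p,T)-(\bar z,p\,|\,z,S)
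 +(z,\bar p\,|\,p,\bar z),\\
\tfrac12L(f/g)&\equiv(p,\bar p\,|\,s,T)-(p,\bar p\,|\,z,S),\\
\tfrac12L(f/\bar g)&\equiv(z,\bar z\,|\,s,T)-(z,\bar z\,|\,p,T).
\end{align*}
In the first two lines, each of the last three columns holds two partitions of
the same points. Replace their sum by means of the third partition. This
contributes $(-2-2+1)\eta$, and \eqref{key} becomes
\begin{align*}
\{\kappa\}+3\eta\equiv{}&(p,\bar p\,|\,z,S+T)+(z,p\,|\,S,T)+(z,\bar p\,|\,S,T)
 +(z,\bar z\,|\,p,S+T)\\
&-(p,\bar p\,|\,z,\bar z)-(p,\bar p\,|\,s,T)-(z,\bar z\,|\,s,T).
\end{align*}
To evaluate these terms take $h=x,f,g$ for the pairs $(p,\bar p)$, $(z,p)$,
$(z,\bar p)$. For $(z,\bar z)$ take $h=(1-\bar x)/(1-x^{-1})$, whose values at
$p,t,\bar t,s,\bar s$ are $1,r_{21},r_{12},r_{34}^{-1},r_{43}^{-1}$. We obtain
\begin{align*}
(p,\bar p\,|\,z,S+T)&\equiv\{t_1\}+\{t_2\}+\{t_3\}+\{t_4\},\\
(z,p\,|\,S,T)&\equiv\{r_{13}\}+\{r_{14}\}+\{r_{23}\}+\{r_{24}\},\\
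(z,\bar p\,|\,S,T)&\equiv\{r_{31}\}+\{r_{41}\}+\{r_{32}\}+\{r_{42}\},\\
(z,\bar z\,|\,p,S+T)&\equiv\{r_{12}\}+\{r_{21}\}+\{r_{34}\}+\{r_{43}\},\\
(p,\bar p\,|\,z,\bar z)+(p,\bar p\,|\,s,T)&\equiv\{t_1t_2\}+\{t_2t_3\}+\{t_3t_1\},\\
\{\kappa\}+(z,\bar z\,|\,s,T)&\equiv\{r_{13}r_{24}\}+\{r_{21}r_{34}\}+\{r_{32}r_{14}\},
\end{align*}
where the last line uses $r_{12}r_{34}=r_{32}r_{14}$. Comparing with \eqref{sym}
gives $R(a,b,c)\equiv0$.
\end{proof}

The theorem also determines $\eta$.

\begin{cor}\label{eta}
For $a\in F\setminus\{0,1\}$ we have $\{a\}+\{1-a\}+\{1-a^{-1}\}\equiv\{1\}$. So
Theorem~\ref{main} also holds with $\{1\}$ in place of $\eta$.
\end{cor}

\begin{proof}
Suppose that $x^n-1$ splits over $F$, and let $\zeta$ run over its roots with
multiplicity. We need the distribution relation of \cite{GM},
\begin{equation}\label{dist}
\{a^n\}\equiv n^2\sum_\zeta\{\zeta a\}\qquad(a\in F^\times).
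\end{equation}
We include a proof in order to cover $a=1$ and $n=\operatorname{char}F$. Let
$U_0=U(\{0\},\{\infty\})$. Start from
$$n^2\{a^n\}=[x^n,y^n,1-x^n,1-y^n/x^n,1-a^n/y^n].$$
Factor the fourth entry by Lemma~\ref{add}(i). This gives $n$ symbols, and
multiplying $y$ by a root of unity makes the fourth entry of each equal to
$1-y/x$. Then factor the third and fifth entries by Lemma~\ref{add}(ii). All these
symbols are good on $U_0\setminus\{x^n=y^n=1\}$. After multiplying $x$ and $y$ by
a common root of unity in each term, we get
$$n^2\{a^n\}\equiv n^2\sum_\zeta[x^n,y^n,1-x,1-y/x,1-\zeta a/y].$$
Lemma~\ref{add}(ii) on $U_0\setminus\{(1,1)\}$, applied to the first two entries,
now gives \eqref{dist}.

In characteristic $\ell>0$, \eqref{dist} reads $\{a^\ell\}\equiv\ell^3\{a\}$. Hence
$\{1\}\equiv\ell^3\{1\}$ and, by \eqref{GM}, $\eta\equiv\ell^3\eta$. So both
vanish. In characteristic zero, Theorem~\ref{main} for
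$(a,b,c)=(3,-2,-1/3)$ reads
$$\bigl(4\{2\}+4\{-2\}-\{4\}\bigr)+\bigl(4\{3\}+4\{-3\}-\{9\}\bigr)-4\{-1\}
\equiv3\eta.$$
By \eqref{dist} with $n=2$, both brackets vanish and $-4\{-1\}\equiv3\{1\}$.
\end{proof}

\end{document}
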